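\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsmath,amsfonts,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dn}[1]{\frac{\partial #1}{\partial\nu^{\alpha}}}

\begin{document}
\title[A short proof of an indefinite Liouville theorem]{A short proof of the Liouville theorem for the indefinite fractional problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Chen and Zhu that the extension problem for $(-\Delta)^{\alpha/2}u=x_1u^p$, $p>1$, has no positive bounded solution. An explicit barrier gives a single superlinear inequality, and this inequality moves the plane by steps of a fixed length. The proof applies directly to weak solutions and covers all $0<\alpha<2$. It needs no Harnack inequality, Hopf lemma, boundary regularity, limiting equation or eigenfunction.
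\end{abstract}

\maketitle

\section{Introduction}

This paper concerns nonnegative bounded solutions of
\begin{equation}\label{frac}
(-\Delta)^{\frac{\alpha}{2}}u=x_1u^p\qquad\mbox{in }\R^n,
\end{equation}
where $n\ge1$, $0<\alpha<2$ and $p>1$. One meets this equation when seeking a priori bounds for $(-\Delta)^{\alpha/2}u=a(x)u^p$ with a sign-changing coefficient. It is the limit problem for solutions that blow up at a nondegenerate zero of $a$.

The operator $(-\Delta)^{\alpha/2}$ is the Fourier multiplier with symbol $|\xi|^\alpha$. Caffarelli and Silvestre \cite{CS} realized it, up to a constant $k_\alpha>0$, as the Dirichlet-to-Neumann map of a degenerate equation in $\R^{n+1}_+=\{(x,y):x\in\R^n,\ y>0\}$. After a normalization, (\ref{frac}) becomes
\begin{equation}\label{main}
\left\{
\begin{array}{rll}
-\operatorname{div}(y^{1-\alpha}\nabla w)=&0&\mbox{in }\R^{n+1}_+,\medskip\\
-\lim\limits_{y\to0^+}y^{1-\alpha}\dfrac{\partial w}{\partial y}=&x_1w^p(x,0)\quad&\mbox{on }\partial\R^{n+1}_+.
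\end{array}
\right.
\end{equation}

For the Laplacian, nonexistence results go back to Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN}, Lin \cite{Lin}, and Du and Li \cite{DL}. M.~Zhu \cite{Z} studied (\ref{main}) with $\alpha=1$. Chen and J.~Zhu \cite{CZ} proved that (\ref{main}) has no positive bounded solution when $1\le\alpha<2$. They show by moving planes that $w$ is monotone in $x_1$, using a Hopf lemma at a corner, the Harnack inequality and two successive limits of translates. They conclude by comparison with a product of an eigenfunction and a Bessel function.

The restriction $\alpha\ge1$ has been regarded as inherent in the use of the extension \cite{CLL,CGL}, and later proofs treat classical solutions of (\ref{frac}) instead. Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ} reached all $0<\alpha<2$ with the Green function of a half-space. Chen, Li and Zhu \cite{CLZ} did so by the direct method of moving planes. Both papers allow more general nonlinearities, and both analyze a limiting equation. The simplest earlier proof known to us is the stationary case of the argument of Chen and Guo \cite{CG}. It avoids the limiting equation by perturbing a sequence of approximate minima and estimating singular integrals along it, and it ends with an eigenfunction comparison. To deduce the result for (\ref{main}) from any of these, one must first show that the trace of a weak solution is a classical solution of (\ref{frac}). For other operators, see \cite{CWW,WW,WXY,pLap}; of the last paper we have seen only an excerpt.

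We give a direct proof of the theorem of Chen and Zhu, in the full range of $\alpha$.

\begin{theorem}\label{th1}
Let $0<\alpha<2$ and $1<p<\infty$. If $w\in H^1_{loc}(y^{1-\alpha},\overline{\R^{n+1}_+})$ is a nonnegative bounded weak solution of (\ref{main}), then $w\equiv0$.
\end{theorem}

Here $H^1(y^{1-\alpha},D)$ consists of the functions that lie, together with their gradients, in $L^2(D,y^{1-\alpha}dxdy)$. The theorem has the following consequence.

\begin{corollary}\label{cor1}
Let $0<\alpha<2$ and $1<p<\infty$. Every nonnegative bounded distributional solution of (\ref{frac}) vanishes almost everywhere.
\end{corollary}

The idea of the proof is as follows. Let $X^\lambda$ be the reflection of $X$ in the plane $x_1=\lambda$, and let $m(\lambda)$ be the supremum of $(w(X)-w(X^\lambda))^+$ over the slab $0<x_1<\lambda$. We show that, for some $\delta>0$,
\[
w(X)-w(X^\lambda)\le C\,m(\lambda)^{1+\delta}(\lambda-x_1)^{\alpha/2}\qquad\mbox{for }x_1<\lambda.
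\]
The exponent $1+\delta$ prevents $m$ from being small and positive. The factor $(\lambda-x_1)^{\alpha/2}$ prevents $m$ from jumping away from zero. Since $m(0)=0$, it follows that $m\equiv0$. Thus this one inequality starts the plane, keeps it moving, and supplies all the continuity that is needed.

Several ingredients come from earlier work. The scheme of proving monotonicity and then contradicting it is that of \cite{Lin,Z,CZ}, and the logarithms in our barrier are taken from \cite{CZ}. The function $\psi_+$ below is the known extension of the one-dimensional solution $t_+^{\alpha/2}$; see \cite{RS}. Obtaining a modulus of continuity from a barrier for the odd part of a solution is an idea of Brandt \cite{B}. A supremum over the slab is also used in \cite{BDGQ}. Wei, Xu and Yang \cite{WXY}, who treat the polyharmonic equation, exploit the points at which the reflected nonlinearity has the wrong sign. They also finish with a cutoff function in place of an eigenfunction, as we do. Our contribution is the inequality above and its double use.

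Section 2 contains the proof of Theorem \ref{th1}, and Corollary \ref{cor1} is deduced in Section 3.

\section{Liouville theorem for the extension problem}

Put $s=\alpha/2$, write $X=(x,y)=(x_1,x',y)$, and let
\[
L_\alpha v=\Delta v+\frac{1-\alpha}{y}\frac{\partial v}{\partial y},\qquad
\dn{v}=-\lim_{y\to0^+}y^{1-\alpha}\frac{\partial v}{\partial y}.
\]
We call $v\in H^1_{loc}(y^{1-\alpha},\overline{\R^{n+1}_+})$ a \emph{weak solution with flux} $f\in L^\infty_{loc}(\R^n)$ if
\begin{equation}\label{weak}
\int_{\R^{n+1}_+}y^{1-\alpha}\nabla v\cdot\nabla\varphi\,dX=\int_{\R^n}f(x)\varphi(x,0)\,dx
\qquad\mbox{for all }\varphi\in C_c^\infty(\overline{\R^{n+1}_+}).
\end{equation}
We use only the basic properties of the weighted space: smooth functions are dense, the trace on $y=0$ is continuous into $L^2_{loc}(\R^n)$, and the trace commutes with taking positive parts. Weak solutions are smooth in $y>0$, where $L_\alpha$ is elliptic with smooth coefficients.

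Let $w$ be as in Theorem \ref{th1}, let $u=w(\cdot,0)$ be its trace, and fix $M>0$ with $0\le w\le M$. Thus $w$ has flux $x_1u^p$. For $\lambda\in\R$, set
\[
\Sigma_\lambda=\{X\in\R^{n+1}_+:x_1<\lambda\},\qquad T_\lambda=\{X\in\R^{n+1}_+:x_1=\lambda\},
\]
\[
x^\lambda=(2\lambda-x_1,x'),\qquad X^\lambda=(x^\lambda,y),\qquad v_\lambda(X)=w(X)-w(X^\lambda).
\]
The main step is the monotonicity of $w$.

\begin{proposition}\label{pro1}
For every $\lambda\in\R$ we have $v_\lambda\le0$ in $\Sigma_\lambda$. That is, $w$ is nondecreasing in $x_1$.
\end{proposition}

We begin with a linear estimate.

\begin{lemma}\label{barrier}
Let $\lambda\in\R$, $A\ge0$ and $t=\lambda-x_1$. Let $v$ be a bounded weak solution with flux $f$ such that $v=0$ on $T_\lambda$. If $f(x)\le A(2t)^{-s}$ for almost every $x$ with $t>0$ and $v(x,0)>0$, then
\[
v\le\frac A\alpha\,(2t)^s\qquad\mbox{in }\Sigma_\lambda.
\]
\end{lemma}

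\begin{proof}
In $\Sigma_\lambda$, put $r=\sqrt{t^2+y^2}$ and $\psi_\pm=(r\pm t)^s$. For $q=r\pm t$ we have $|\nabla q|^2=2q/r$ and $L_\alpha q=(2-\alpha)/r$. Hence
\[
L_\alpha\psi_\pm=\frac{sq^{s-1}}{r}\big(2-\alpha+2(s-1)\big)=0.
\]
For $t>0$ the function $\psi_+$ is smooth and even in $y$, and $\psi_-=y^\alpha/\psi_+$. Therefore
\[
\dn{\psi_+}=0,\qquad \dn{\psi_-}=-\alpha(2t)^{-s}.
\]
The functions $\psi_\pm$ have finite energy on bounded sets. Indeed, $y^{1-\alpha}|\nabla\psi_\pm|^2$ is comparable to $r^{-1}(y/r)^{\pm(1-\alpha)}$, which is locally integrable in the $(t,y)$-plane because $|1-\alpha|<1$. Also $0\le\psi_+-\psi_-\le(2t)^s$, because $s<1$.

For $\varepsilon>0$, define
\[
B=\frac A\alpha(\psi_+-\psi_-)+\varepsilon\Big(\psi_++\sum_{i=2}^n\ln\big[(1+t)^2+x_i^2\big]\Big).
\]
The logarithms are nonnegative, harmonic and independent of $y$. So in $\Sigma_\lambda$ we have $B\ge0$, $L_\alpha B=0$ and $B\to\infty$ as $|X|\to\infty$, while $\dn{B}=A(2t)^{-s}$ on $y=0$. Integration by parts and (\ref{weak}) give
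\begin{equation}\label{test}
\int_{\Sigma_\lambda}y^{1-\alpha}\nabla(v-B)\cdot\nabla\varphi\,dX\le\int_{\{t>0\}}\big(f-A(2t)^{-s}\big)^+\varphi(x,0)\,dx
\end{equation}
for smooth $\varphi\ge0$ with compact support in $\{t>0,\ y\ge0\}$.

The function $\varphi=(v-B)^+$ lies in $H^1(y^{1-\alpha},\Sigma_\lambda)$, has bounded support, and vanishes on $T_\lambda$. By density we may use it in (\ref{test}). Wherever $\varphi(x,0)>0$ we have $v(x,0)>0$, so the right side is zero. Thus $\nabla\varphi=0$, and hence $\varphi=0$. This means that $v\le B$, and we let $\varepsilon\to0$.
\end{proof}

Now define
\[
m(\lambda)=\sup\{v_\lambda^+(X):\ 0<x_1<\lambda,\ y>0\}\quad\mbox{for }\lambda>0,
\qquad m(\lambda)=0\quad\mbox{for }\lambda\le0.
\]
Clearly $0\le m\le M$. Let $\delta=\min\{s,p-1\}>0$.

\begin{lemma}\label{key}
For each $\Lambda>0$ there is a constant $C=C(\Lambda,M,p,\alpha)>0$ such that, for all $\lambda\le\Lambda$,
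\begin{equation}\label{ineq}
v_\lambda(X)\le C\,m(\lambda)^{1+\delta}(2\lambda-2x_1)^s\qquad\mbox{in }\Sigma_\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m(\lambda)$. For $x_1<\lambda$, put
\[
a=x_1,\qquad b=2\lambda-x_1,\qquad U=u(x),\qquad V=u(x^\lambda).
\]
The function $v_\lambda$ is a bounded weak solution with flux $f=aU^p-bV^p$, and it vanishes on $T_\lambda$. By Lemma \ref{barrier}, it suffices to show that $(b-a)^sf\le Cm^{1+\delta}$ at almost every point where $U>V$ and $f>0$.

At such a point $a>0$, since otherwise $aU^p\le aV^p\le bV^p$. Hence $0<a<b<2\Lambda$ and, apart from a null set, $U-V\le m$. By the mean value theorem,
\[
0<f=b(U^p-V^p)-(b-a)U^p\le U^{p-1}\big(2p\Lambda m-(b-a)U\big).
\]
This gives both $f\le2p\Lambda m\,U^{p-1}$ and $(b-a)U\le2p\Lambda m$. Consequently
\begin{align*}
(b-a)^sf&\le2p\Lambda m\,\big((b-a)U\big)^\delta(b-a)^{s-\delta}U^{p-1-\delta}\\
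&\le(2p\Lambda m)^{1+\delta}(2\Lambda)^{s-\delta}M^{p-1-\delta}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro1}]
By (\ref{ineq}), it is enough to prove that $m=0$ on $[0,\Lambda]$ for each $\Lambda>0$. Let $C$ be a constant for which (\ref{ineq}) holds for all $\lambda\le2\Lambda$.

\medskip
\emph{Step 1: There is $c>0$ such that, for each $\lambda\in[0,\Lambda]$, either $m(\lambda)=0$ or $m(\lambda)\ge c$.}

Taking the supremum of (\ref{ineq}) over $0<x_1<\lambda$ gives $m(\lambda)\le C(2\Lambda)^sm(\lambda)^{1+\delta}$. So we may take $c=(C(2\Lambda)^s)^{-1/\delta}$.

\medskip
\emph{Step 2: If $m(\lambda)=0$ and $0\le\lambda<\lambda+h\le\Lambda$, then $m(\lambda+h)\le CM^{1+\delta}(2h)^s$.}

Fix $x'$ and $y>0$, and write $W(a)=w(a,x',y)$. Let $0<a<b$ with $a+b=2(\lambda+h)$, and put $a'=\max\{a,b-2h\}$. Either $a'=a$, or $a'>a$ is the reflection of $a$ about $\lambda$. Since $m(\lambda)=0$, in both cases $W(a)\le W(a')$. Moreover, $0<b-a'\le2h$ and $(a'+b)/2\le2\Lambda$. Applying (\ref{ineq}) to the plane midway between $a'$ and $b$, and using $m\le M$, we get
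\[
W(a)-W(b)\le W(a')-W(b)\le CM^{1+\delta}(2h)^s,
\]
as claimed.

\medskip
Choose $h_0>0$ with $CM^{1+\delta}(2h_0)^s<c$. By the two steps, if $\lambda\in[0,\Lambda]$ and $m(\lambda)=0$, then $m=0$ on $[\lambda,\lambda+h_0]\cap[0,\Lambda]$. Starting from $m(0)=0$, we cover $[0,\Lambda]$ in finitely many moves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $0\le\eta\in C_c^\infty(\R^n)$, and let $\chi\in C_c^\infty([0,\infty))$ equal $1$ near $0$. Put $\zeta(X)=\eta(x)\chi(y)$ and $e_1=(1,0,\dots,0)$. Proposition \ref{pro1} gives $u(x+Re_1)\ge u(x)$ almost everywhere, for each $R>0$. We use $\zeta(x-Re_1,y)$ in (\ref{weak}) and integrate by parts. No boundary term appears, since $\partial_y\zeta=0$ near $y=0$. For large $R$ we obtain
\begin{align*}
\frac R2\int_{\R^n}u^p\eta\,dx&\le\int_{\R^n}(x_1+R)\,u^p(x+Re_1)\,\eta\,dx\\
&=-\int_{\R^{n+1}_+}y^{1-\alpha}w(x+Re_1,y)\,L_\alpha\zeta\,dX
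\le M\int_{\R^{n+1}_+}y^{1-\alpha}|L_\alpha\zeta|\,dX.
\end{align*}
The last integral is finite and independent of $R$. Letting $R\to\infty$ gives $\int u^p\eta\,dx=0$ for every $\eta$, so $u=0$.

Now $w$ has zero trace and zero flux. Hence $w(Ox,y)$ also solves (\ref{main}) for every orthogonal matrix $O$. By Proposition \ref{pro1}, $w$ is nondecreasing in every horizontal direction, so it depends on $y$ alone. Then $L_\alpha w=0$ gives $w=c_1+c_2y^\alpha$. Since $w$ is bounded and has zero trace, $w\equiv0$.
\end{proof}

\section{Proof of Corollary \ref{cor1}}

We use the extension theorem of \cite{CS} in the following form. Suppose that $g$ is smooth and that $g$ and all its derivatives are bounded. Let $P_y$ be the probability density on $\R^n$ proportional to $y^\alpha(|x|^2+y^2)^{-(n+\alpha)/2}$. Then $P_y*g$ is a weak solution with trace $g$ and flux $k_\alpha(-\Delta)^{\alpha/2}g$.

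\begin{proof}[Proof of Corollary \ref{cor1}]
Let $u_j$ and $f_j$ be the convolutions of $u$ and $x_1u^p$ with a standard sequence of mollifiers, so that $(-\Delta)^{\alpha/2}u_j=f_j$. Then $w_j=P_y*u_j$ satisfies $0\le w_j\le\|u\|_\infty$, and its flux $k_\alpha f_j$ is locally bounded uniformly in $j$. Testing with $\zeta^2w_j$, where $\zeta$ is a cutoff function, shows that $(w_j)$ is bounded in $H^1_{loc}(y^{1-\alpha},\overline{\R^{n+1}_+})$. A weak limit $w$ of a subsequence is a nonnegative bounded weak solution with trace $u$ and flux $k_\alpha x_1u^p$. Thus $k_\alpha^{1/(p-1)}w$ solves (\ref{main}), and Theorem \ref{th1} gives $u=0$.
\end{proof}

\end{document}
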